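# Optimal grids for the level-crossing probability of Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisewski, Crommelin and Mandjes constructed $n$-point grids on which the probability that Brownian motion crosses a level $b$ has relative bias $O(n^{-1/4})$, uniformly in $b$. We prove the conjectured rate $n^{-1/2}$ and determine the best possible constant over all grids, for every $b$. The minimax bias is asymptotic to $\frac{3|\zeta(1/2)|}{2\pi}\Gamma(2/3)^{3/2}n^{-1/2}$, and an explicit new grid attains it. We also prove that the optimal grid is unique for every $n$ and $b$.

## 1. Introduction

Let $B$ be standard Brownian motion and $M=\max_{[0,1]}B$. For a finite $T\subset[0,1]$ let $M_T=\max_TB$. Write $\phi,\Phi$ for the standard normal density and distribution function. For $b>0$ put
$$w(b)=P(M>b)=2\Phi(-b),\qquad \beta_T(b)=\frac{P(M_T\le b<M)}{w(b)},\qquad \beta_n^*(b)=\inf_{|T|\le n}\beta_T(b).$$
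Throughout, $\kappa=-\zeta(1/2)/\sqrt{2\pi}\approx0.5826$.

### Previous results

Bisewski, Crommelin and Mandjes [3, Theorem 2] use the equidistant grid for $b\le b_0$, and for $b>b_0$ the grid
$$t_k=\Big(b\big/\Phi^{-1}\big(\tfrac kn\Phi(-b)\big)\Big)^2,\qquad 1\le k\le n.\tag{1}$$
They prove that its bias is at most $Cn^{-1/4}$ for all $b$, and conjecture the rate $n^{-1/2}$ [3, Remark 1]. They find the optimal grid for $n=2$, treat $n=3$ numerically as $b\to\infty$, and leave larger $n$ open. To my knowledge, theirs is still the best bound that is uniform in $b$.

For a *fixed* level and the *equidistant* grid, exact asymptotics are due to Broadie, Glasserman and Kou [5]. Bisewski and Ivanovs [4] extended them to Lévy processes. See also [2, 8].

For the different criterion $E(M-M_T)$, Ritter [12] showed that $n^{-1/2}$ is the optimal order. Optimal random designs were found by Al-Mharmah and Calvin [1] and by Calvin and Glynn [6]. The idea of sampling with a density proportional to a $2/3$ power comes from that literature.

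### New results

We parametrize time by $t=\theta_b(v)$, $v\ge0$, and set
$$\theta_b(v)=\frac1{1+2v/b^2},\qquad \lambda_b=\frac{\phi(b)}{b\,\Phi(-b)},\qquad G_b(v)=\sqrt{\tfrac2\pi}\,\lambda_b\,\theta_b(v)\,v^{-1/2}e^{-v},$$
with $\theta_\infty=\lambda_\infty=1$.

Call a family $(\rho_b)_{0<b\le\infty}$ of probability densities on $(0,\infty)$ *admissible* if it is jointly continuous in $(b,v)$, nonincreasing in $v$, and satisfies $\inf_{b\ge b_0,\,v>0}e^{3v/2}\rho_b(v)>0$ for every $b_0>0$. Its *quantile grid* is
$$\{\theta_b(v_k):0\le k<n\},\qquad\text{where }\int_0^{v_k}\rho_b=k/n.$$
The grid (1) consists of quantiles of the hitting time of $b$, conditioned to be at most 1. Changing variables shows that it is the quantile grid of the admissible family $\lambda_b\theta_b(v)^{1/2}e^{-v}$.

**Theorem 1 (the conjectured rate, with its constant).**

(a) The grids of [3, Theorem 2] have bias at most $C(b_0)n^{-1/2}$ for all $n\ge1$ and $b>0$. One can take $C(1)=4$.

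(b) The quantile grids $T_n(b)$ of any admissible family satisfy
$$\sqrt n\,\beta_{T_n(b)}(b)\longrightarrow\kappa\int_0^\infty G_b\,\rho_b^{-1/2}\,dv,$$
uniformly in $b\ge b_0$, for each $b_0>0$. For the grid (1), this constant tends to $2\kappa\approx1.1652$ as $b\to\infty$.

**Theorem 2 (the optimal constant over all grids).**

(a) Uniformly in $b\ge b_0$, for each $b_0>0$,
$$\sqrt n\,\beta_n^*(b)\longrightarrow C^*(b):=\kappa\Big(\int_0^\infty G_b^{2/3}\,dv\Big)^{3/2}.$$
The quantile grid of $\rho_b^*\propto G_b^{2/3}$ attains this limit.

(b) We have
$$\lim_{n\to\infty}\sqrt n\,\sup_{b>0}\beta_n^*(b)=C^*(\infty)=\frac{3|\zeta(1/2)|}{2\pi}\,\Gamma(2/3)^{3/2}\approx1.0987.$$
This value is attained by using the equidistant grid for $b\le1$, and for $b>1$ the grid
$$\Big\{\frac{b^2}{b^2+3\gamma_k}:0\le k<n\Big\},\tag{2}$$
where $\gamma_k$ is the $k/n$-quantile of the Gamma$(2/3,1)$ law.

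Thus (1) has the optimal order but not the optimal constant. At high levels it asymptotically needs about 12% more points than (2).

**Theorem 3 (the exact optimum).** For every $n\ge2$ and $b>0$, exactly one grid $t_1<\dots<t_n$ attains $\beta_n^*(b)$. It has $t_n=1$, and $(t_1,\dots,t_{n-1})$ is the only critical point of the bias on $\{0<t_1<\dots<t_{n-1}<1\}$. Each $t_i$ with $i<n$ is a smooth, strictly increasing function of $b$.

The main difficulty in Theorem 2 is that an arbitrary grid need not look equidistant locally. An irregular pattern of gaps might conceivably have a constant smaller than $\kappa$. The next theorem rules this out.

A *partition* is a set $S=\{0=t_0<\dots<t_m=1\}$, and $U_m$ is the equidistant one. Under $P_x$, let $X$ be Brownian motion started at $x$. For $a>0$, let $\mu(S)$ be the spectral radius on $L^2[-a,a]$ of
$$\mathcal Q_Sf(x)=E_x\big[f(X_1);\ |X_t|\le a\text{ for all }t\in S\big].$$

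**Theorem 4 (equal spacing is the best periodic schedule).** For every $a>0$ and every partition $S$ with $m$ intervals, $\mu(S)\ge\mu(U_m)$. Equality holds only if $S=U_m$.

Remark 1 of [3] also conjectures a persistence inequality as a route to the rate $n^{-1/2}$. We neither use nor prove that inequality.

## 2. Decomposition at the maximum

Let $(R_t)_{t\in\mathbb R}$ be a two-sided Bessel(3) process: its two halves are independent and $R_0=0$. We use three known facts.

* The time $s$ of the maximum has the arcsine law. Given $s$, the two pieces of $M-B$ are independent meanders of lengths $s$ and $1-s$ (Denisov [7]).
* The meander of length $s$ has density $\sqrt{\pi s/2}/R_s$ with respect to the Bessel(3) law (Imhof [9]).
* $\int_0^1E\min_{j\in\mathbb Z}R_{u+j}\,du=\kappa$ (Asmussen, Glynn and Pitman [2]; see also [8, Proposition 1]).

The first two give, for measurable $\Psi\ge0$,
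$$E\,\Psi\big((M-B_t)_{t\in[0,1]}\big)=\frac12\int_0^1E\,\frac{\Psi\big((R_{t-s})_{t\in[0,1]}\big)}{R_{-s}R_{1-s}}\,ds.\tag{3}$$

Let $p_u$ be the $N(0,u)$ density. For $x,y>0$ put
$$p^0_u(x,y)=p_u(y-x)-p_u(y+x),\qquad \chi_u(x)=\int_0^\infty p_u^0(x,y)\,dy=2\Phi(x/\sqrt u)-1.$$
The transition density of $R$ is $(y/x)p^0_u(x,y)$. Using $z\le\sinh z\le ze^z$, we have
$$\begin{aligned}\tfrac{2xy}u\,p_u(y)e^{-x^2/2u}&\le p_u^0(x,y)\le\tfrac{2xy}u\,p_u(y-x),\\ \sqrt{\tfrac2{\pi u}}\,xe^{-x^2/2u}&\le\chi_u(x)\le\sqrt{\tfrac2{\pi u}}\,x.\end{aligned}\tag{4}$$

The joint density of the time and value of the maximum is
$$d(s,b)=\frac bs\,p_s(b)\sqrt{\frac2{\pi(1-s)}},\qquad\text{and}\qquad\int_0^1d(s,b)\,ds=2\phi(b).$$
Since $|\theta_b'|=2\theta_b^2/b^2$ and $1-\theta_b=2v\theta_b/b^2$,
$$d(\theta_b(v),b)\,|\theta_b'(v)|^{3/2}=w(b)\,G_b(v).\tag{5}$$
The same substitution in $w(b)=\int_0^1e^{-b^2/2s}\,ds/(\pi\sqrt{s(1-s)})$ gives
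$$1/\lambda_b=\pi^{-1/2}\int_0^\infty\theta_b(v)\,v^{-1/2}e^{-v}\,dv.\tag{6}$$
In particular $\lambda_b$ decreases to 1 as $b\to\infty$. Numerically, $\lambda_1=1.5251\ldots$

For a grid $T$, let $Z_s=\min_{t\in T}R_{t-s}$. By (3),
$$P(M_T\le b<M)=\int_0^1D(s)\,ds,\qquad D(s)=\frac12E\,\frac{\mathbf 1\{b<R_{-s}\le b+Z_s\}}{R_{-s}R_{1-s}}.$$

**Lemma 5.** Suppose $1\in T$, and let $r=r(s)$ be the distance from $s$ to the next point of $T$ on its right. Then
$$D(s)\le d(s,b)\Big(\sqrt{8r/\pi}+\tfrac{3r}{2b}\mathbf 1_{b<1}\Big).\tag{7}$$
There is an absolute constant $C$ such that every partition $S$ of mesh at most $\delta$ satisfies
$$\sup_{b>0}P(M_S\le b<M)\le C\sqrt\delta.\tag{8}$$

*Proof.* Bound $Z_s$ by $R_r$ and condition on $R_r=y$. The factor $E[\mathbf 1\{b<R_{-s}\le b+y\}/R_{-s}]$ increases in $y$. The factor $E[1/R_{1-s}\mid R_r=y]=\chi_{1-s-r}(y)/y$ decreases in $y$ (here $\chi_0=1$), and its mean is $\sqrt{2/(\pi(1-s))}$. Chebyshev's association inequality therefore gives
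$$D(s)\le E\int_0^{R_r}d(s,b+z)\,dz.$$
We always have $d(s,b+z)\le(1+z/b)\,d(s,b)$, and $d(s,b+z)\le d(s,b)$ if $b\ge1$. Since $ER_r=\sqrt{8r/\pi}$ and $ER_r^2=3r$, (7) follows.

Integrating (7) proves (8) for $b\ge\sqrt\delta$. For smaller $b$, the probability is at most $P(M\le\sqrt\delta)+P(M_S\le\sqrt\delta<M)$. ∎

## 3. Upper bounds

Consider a quantile grid and $v\in(v_k,v_{k+1})$, where $v_n=\infty$. Monotonicity of $\rho_b$ gives $v-v_k\le1/(n\rho_b(v))$. Hence
$$r(\theta_b(v))=\frac2{b^2}\theta_b(v)\theta_b(v_k)(v-v_k)\le\frac{|\theta_b'(v)|}{n\,\theta_b(v)\rho_b(v)}.$$
Put $c_b=\sqrt{8/\pi}+\frac3{2b}\mathbf 1_{b<1}$. By (5), (7) and $r\le\sqrt r$,
$$\frac{\sqrt n}{w(b)}\,D(\theta_b(v))\,|\theta_b'(v)|\le\frac{c_b\,G_b(v)}{\sqrt{\theta_b(v)\rho_b(v)}}.\tag{9}$$

**Proof of Theorem 1(a).** For the grid (1), the right side of (9) is at most $c_b\sqrt{2\lambda_b/\pi}\,v^{-1/2}e^{-v/2}$. Its integral is $2c_b\sqrt{\lambda_b}$. This is bounded on $b\ge b_0$, and for $b\ge1$ it is at most $4\sqrt{2\lambda_1/\pi}<4$.

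For the equidistant grid, let $\tau$ be the hitting time of $b$. Lemma 1 of [3] states that
$$\beta_T(b)\le\sum_{j=1}^nP(B_1<0,\dots,B_{n-j+1}<0)\,P\big(\tfrac{j-1}n<\tau\le\tfrac jn\,\big|\,\tau\le1\big).$$
By Sparre Andersen's theorem, the first factor is $\binom{2k}k4^{-k}\le(\pi k)^{-1/2}$, where $k=n-j+1\ge n(1-\tau)$. Since $\tau$ has density $(b/s)p_s(b)$,
$$\beta_T(b)\le\frac1{\sqrt{2n}\,w(b)}\int_0^1d(s,b)\,ds=\frac{\phi(b)}{\Phi(-b)\sqrt{2n}}.\tag{10}$$
The right side increases in $b$, and it is less than $1.08/\sqrt n$ for $b\le1$. ∎

**Proposition 6.** If $b_n\to b_*\in(0,\infty]$, the quantile grids of an admissible family satisfy
$$\limsup_n\sqrt n\,\beta_{T_n(b_n)}(b_n)\le\kappa\int_0^\infty G_{b_*}\rho_{b_*}^{-1/2}\,dv.$$

*Proof.* Write $b=b_n$ and $\theta=\theta_b$. The right side of (9) is at most $Cv^{-1/2}e^{-v/4}$, uniformly in $n$. It therefore suffices to fix $\eta>0$ and treat the cells $[v_k,v_{k+1}]$ that meet $[\eta,1/\eta]$. All estimates below are uniform over these cells.

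We have $v_{k+1}-v_k\sim1/(n\rho_b(v_k))$. The time interval $I_k=[\theta(v_{k+1}),\theta(v_k)]$ thus has length
$$h\sim\frac{|\theta'(v_k)|}{n\rho_b(v_k)}=O\Big(\frac1{nb^2}\Big).$$
Fix an integer $J$ and write $s=\theta(v_k)-uh$ with $0<u<1$. For $|j|\le J$,
$$\theta(v_{k-j})-s=h(u+j+o(1)).$$
Let $Z\ge Z_s$ be the minimum of $R$ over these $2J+1$ times, and put $r=(J+2)h$.

Condition on $(R_t)_{|t|\le r}$. Use the upper bounds in (4), and the inequality $p_t(y-x)\le p_t(b)e^{bx/t}$ for $y\ge b$. This gives
$$D(s)\le\frac b{s-r}\,p_{s-r}(b)\sqrt{\frac2{\pi(1-s-r)}}\;E\Big[\Big(Z+\frac{Z^2}{2b}\Big)e^{bR_{-r}/(s-r)}\Big].$$
Here $s\asymp1$, $1-s\asymp b^{-2}$ and $b^2r\to0$. So the prefactor is asymptotic to $d(\theta(v_k),b)$. By scaling, path continuity and dominated convergence, the expectation equals $\sqrt h\,(E\min_{|j|\le J}R_{u+j}+o(1))$, uniformly in $u$.

Let $\kappa_J=\int_0^1E\min_{|j|\le J}R_{u+j}\,du$. By (5),
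$$\frac{\sqrt n}{w(b)}\int_{I_k}D(s)\,ds\le(\kappa_J+o(1))\,G_b(v_k)\,\rho_b(v_k)^{-1/2}(v_{k+1}-v_k).$$
Sum over the cells. Then let $n\to\infty$, $J\to\infty$ and $\eta\to0$, in that order. ∎

## 4. Critical points: proofs of Theorems 3 and 4

We show that every critical point is a nondegenerate local minimum. A degree argument then shows that there is only one.

### 4.1 Three lemmas

We treat two settings together. In each, $\Omega$ is an interval with right endpoint $a$.

* *Half-line:* $\Omega=(-\infty,0]$, $a=0$, and $q_h(x,y)=p_h(x-y)$.
* *Folded interval:* $\Omega=[0,a]$ and $q_h(x,y)=p_h(x-y)+p_h(x+y)$.

Kernels act by integration over $\Omega$, and $Q_h$ is the operator with kernel $q_h$. Given times with gaps $h_i=t_i-t_{i-1}>0$, let $K_{ij}$ be the kernel of $Q_{h_{i+1}}\cdots Q_{h_j}$. It is positive and smooth. Put
$$W(f,g)=f'(a)g(a)-f(a)g'(a).$$
The heat equation and the identity $\int_\Omega(f''g-fg'')=W(f,g)$ give
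$$\partial_{t_j}K_{il}(x,y)=\tfrac12W\big(K_{ij}(x,\cdot),K_{jl}(\cdot,y)\big),\qquad i<j<l.\tag{11}$$
The left end of $\Omega$ contributes nothing, by Gaussian decay in the first setting and by evenness in the second.

The first lemma is a standard fact of total positivity [10].

**Lemma 7.** $(\log K_{ij})_{xy}>0$ on $\Omega^2$, except on the axes $xy=0$ in the folded setting.

*Proof.* For $q_h$ this derivative is $1/h$ or $\partial_x\partial_y\log\cosh(xy/h)$. Suppose $K(x,y)=\int_\Omega K'(x,z)K''(z,y)\,dz$, and let $Z$ have density proportional to the integrand. Then
$$(\log K)_{xy}=\operatorname{Cov}\big(\partial_x\log K'(x,Z),\ \partial_y\log K''(Z,y)\big).$$
By induction, both functions of $Z$ are strictly increasing. ∎

**Lemma 8.** Let $K=K_{ij}$. Let $f,g$ be smooth and positive on $\Omega$, and bounded. If $W(f,Kg)=0$ and $W(K^{\mathsf T}f,g)=0$, then
$$\mathcal H(f,K,g):=\tfrac14\big(f'K_yg-f'Kg'-fK_{xy}g+fK_xg'\big)<0,$$
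where all arguments equal $a$.

*Proof.* Expanding the product shows that
$$\mathcal H=-\tfrac14fKg\Big[(\log K)_{xy}+\Big(\frac{K_x}K-\frac{f'}f\Big)\Big(\frac{K_y}K-\frac{g'}g\Big)\Big].$$
By hypothesis, $f'(a)/f(a)=(Kg)'(a)/(Kg)(a)$. This is a weighted average of $(\log K)_x(a,y)$ over $y\in\Omega$. By Lemma 7 it is at most $(\log K)_x(a,a)$. So the first round bracket is nonnegative, and by symmetry so is the second. Finally $(\log K)_{xy}(a,a)>0$. ∎

**Lemma 9.** Let $m\ge2$ and $\Delta=\{0<t_1<\dots<t_{m-1}<1\}$, with $t_0=0$ and $t_m=1$. Let $F$ be smooth on $\Delta$, with $\partial_iF=\omega_i(A_i^+-A_i^-)$ for smooth positive functions $\omega_i,A_i^\pm$. Suppose that, for constants $0<c\le1\le C$,
$$c\,h_{i+1}^{-1/2}\le A_i^+\le C\,h_{i+1}^{-1/2},\qquad c\,h_i^{-1/2}\le A_i^-\le C\,(h_i^{-1/2}+h_1^{-1}).\tag{12}$$
If the Hessian of $F$ is positive definite at every critical point, then $F$ has exactly one critical point.

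*Proof.* Let $V_i=A_i^+-A_i^-$ and $V_i^0=h_{i+1}^{-1/2}-h_i^{-1/2}$. Every convex combination of $V$ and $V^0$ is a difference of terms satisfying (12).

At a zero of such a combination, $h_{i+1}\le(C/c)^2h_i$ for all $i$. Since $\sum h_i=1$, this bounds $h_1$ from below. Then $c\,h_{i+1}^{-1/2}\le C(h_i^{-1/2}+h_1^{-1})$ bounds all the gaps from below. So the zeros of the whole homotopy lie in one compact subset of $\Delta$, and $V$ and $V^0$ have the same Brouwer degree.

The field $V^0$ is the gradient of $-2\sum_k\sqrt{h_k}$. It has a single zero, with positive definite Jacobian, so the degree is 1. At a zero of $V$, the Jacobian is $\operatorname{diag}(1/\omega_i)\operatorname{Hess}F$, which has positive determinant. Every zero therefore has index $+1$, and there is exactly one. ∎

### 4.2 Proof of Theorem 4

Assume $m\ge2$. We use Jentzsch's theorem [13, Chapter V]. For a continuous, strictly positive kernel on a compact interval, it says that the spectral radius is an algebraically simple eigenvalue with positive left and right eigenfunctions, and that all other eigenvalues have smaller modulus.

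By symmetry these eigenfunctions are even. So $\mu$ is the principal eigenvalue of $Q_{h_1}\cdots Q_{h_m}$ in the folded setting. As it is simple and isolated, both $\Lambda=\log\mu$ and the normalized eigenfunctions depend smoothly on the gaps [11]. This holds in the $C^1$ norm too, because the kernels are smooth.

Extend the times by $t_{i+m}=t_i+1$. Propagating the eigenfunctions gives positive functions $u_i,f_i$, $i\in\mathbb Z$, with
$$u_{i-1}=Q_{h_i}u_i,\quad f_i=Q_{h_i}f_{i-1},\quad u_{i+m}=u_i/\mu,\quad f_{i+m}=\mu f_i,\quad\langle f_i,u_i\rangle=1.$$
First-order perturbation gives
$$\partial_{h_i}\Lambda=\big\langle f_{i-1},(\partial_hQ_h)|_{h_i}u_i\big\rangle=\tfrac12\langle f_i'',u_i\rangle=\tfrac12\langle f_{i-1},u_{i-1}''\rangle.\tag{13}$$
Regard $\Lambda$ as a translation-invariant function of $(t_1,\dots,t_m)$. Then
$$\partial_{t_i}\Lambda=\partial_{h_i}\Lambda-\partial_{h_{i+1}}\Lambda=\tfrac12W(f_i,u_i).$$

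*Step 1: the Hessian at a critical point.* At a critical point in $\Delta$, translation invariance and periodicity give $W(f_i,u_i)=0$ for all $i\in\mathbb Z$.

Fix $i<j<i+m$. A dot denotes the derivative when $t_j$ and all its periodic copies move together. Put
$$\mathcal K=K_{i,i+m}/\mu,\qquad e_l(x)=\tfrac12W\big(K_{il}(x,\cdot),u_l\big)\quad(l>i).$$
Periodicity gives $\mathcal Ke_l=e_{l+m}$. Differentiate $K_{i,i+m}u_i=\mu u_i$, using (11) and $\dot\mu=0$. This yields $\dot u_i=e_j+\mathcal K\dot u_i$, and hence
$$\dot u_i=\sum_{k=0}^{N-1}e_{j+km}+\mathcal K^N\dot u_i.$$
As $N\to\infty$, the last term converges to a multiple of $u_i$ by Jentzsch's theorem. The convergence holds in $C^1$, because $\mathcal K$ maps $C(\Omega)$ boundedly into $C^1(\Omega)$. Since $W(f_i,u_i)=0$,
$$\tfrac12W(f_i,\dot u_i)=\sum_{k\ge0}\mathcal H(f_i,K_{i,j+km},u_{j+km}).$$
The same argument for the transposed operator gives
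$$\tfrac12W(\dot f_i,u_i)=\sum_{k\ge1}\mathcal H(f_{j-km},K_{j-km,i},u_i).$$
Every term in both series is negative, by Lemma 8. Their total is $\partial_{t_j}\partial_{t_i}\Lambda$.

The $m\times m$ Hessian $H$ thus has negative off-diagonal entries. Its row sums vanish by translation invariance. Hence
$$z^{\mathsf T}Hz=\sum_{i<j}|H_{ij}|(z_i-z_j)^2,$$
which is positive definite on $\{z_m=0\}$.

*Step 2: $-\partial_{h_k}\Lambda\asymp h_k^{-1/2}$, with constants depending only on $a$ and $m$.* The function $Q_h\mathbf 1_{[0,r]}(x)=P(|x+B_h|\le r)$ decreases in $x\ge0$. So $Q_h$ preserves the nonnegative nonincreasing functions. Each $f_k$ and $u_k$ is a limit of normalized iterates of the constant function, and is therefore nonincreasing.

For $h\le1$ we have $\Phi(2a)-\frac12\le Q_h1\le1$. Applying $Q_h$ to a positive function $f$ thus reduces the ratio $\min f/\max f$ by at most a fixed factor. If $h\ge1/m$, the kernel $q_h$ lies between two positive constants, so the resulting ratio is bounded below regardless of $f$. Each period contains such a gap. Hence $f_k(a)\asymp f_k(0)$ and $u_k(a)\asymp u_k(0)$. From $\langle f_{k-1},Q_{h_k}u_k\rangle=1$ we then get $f_{k-1}(a)u_k(a)\asymp1$.

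Write $f_{k-1}=\int\mathbf 1_{[0,r]}\,\nu(dr)$ and $u_k=\int\mathbf 1_{[0,r]}\,\nu'(dr)$. The positive measures $\nu,\nu'$ on $(0,a]$ have total masses $f_{k-1}(0)$ and $u_k(0)$, and atoms $f_{k-1}(a)$ and $u_k(a)$ at $a$. A direct computation gives $\partial_h\int_0^r\!\int_0^{r'}q_h=-\frac12p_h^0(r,r')$. By (13),
$$-\partial_{h_k}\Lambda=\tfrac12\iint p^0_{h_k}(r,r')\,\nu(dr)\,\nu'(dr').$$
The claim follows from $0\le p_h^0\le p_h(0)$ and $p_h^0(a,a)\ge(1-e^{-2a^2})p_h(0)$.

*Step 3: conclusion.* Lemma 9 applies with $\omega_i=1$, $A_i^+=-\partial_{h_{i+1}}\Lambda$ and $A_i^-=-\partial_{h_i}\Lambda$. So there is exactly one critical point. Cyclic shifts of the gaps preserve $\Lambda$, so this point is $U_m$.

By Step 2,
$$\sum_k\big(h_k-\tfrac1m\big)\partial_{h_k}\Lambda\ge\frac cm\sum_kh_k^{-1/2}-C\sum_kh_k^{1/2},$$
which is positive when $\min_kh_k$ is small. Near the boundary of $\Delta$, then, $\Lambda$ increases along rays from $U_m$. It therefore attains its infimum in $\Delta$, and can do so only at the critical point. ∎

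### 4.3 Proof of Theorem 3

Minimizing the bias means minimizing $P(B_{t_i}\le b\text{ for all }i)$. This function is continuous on $[0,1]^n$, so a minimizer exists. Adding a new point of $(0,1]$ strictly lowers it, so a minimizer has $n$ distinct positive points. If $t_n<1$, dividing all times by $t_n$ strictly lowers it, by scaling. Hence $t_n=1$.

For $t\in\Delta$ (with $m=n$) and $|\alpha|<1/2$, define
$$F(t;b,\alpha)=E\big[e^{\alpha(B_1-b)^2/2};\ B_{t_i}\le b\text{ for all }i\le n\big].$$
Our objective is the case $\alpha=0$. In the half-line setting, put $f_i=K_{0i}(-b,\cdot)$ and $u_i(x)=\int_\Omega K_{in}(x,y)e^{\alpha y^2/2}dy$. By (11),
$$\partial_iF=\tfrac12W(f_i,u_i)=\tfrac12f_i(0)u_i(0)(A_i^+-A_i^-),\qquad A_i^+=-\frac{u_i'(0)}{u_i(0)},\quad A_i^-=-\frac{f_i'(0)}{f_i(0)}.$$

*Step 1: the bounds (12) for $\alpha=0$.* Constants here may depend on $n$ and $b$. Let $Y$ be the maximum of a Brownian motion with drift $-\gamma\le0$ over at most $n$ positive times, the smallest being $\sigma$. Then $Y$ is an $N(-\gamma\sigma,\sigma)$ variable plus an independent $Y'\ge0$. Both $P(Y'=0)$ and $P(Y\le0)$ are at least $2^{-n}$. So the ratio $r$ of the density of $Y$ at 0 to $P(Y\le0)$ satisfies
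$$2^{-n}p_\sigma(\gamma\sigma)\le r\le2^np_\sigma(0).\tag{14}$$
Taking $\gamma=0$ and $\sigma=h_{i+1}$ gives $A_i^+\asymp h_{i+1}^{-1/2}$.

Next, $A_1^-=b/h_1$. For $i\ge2$ we use time inversion: for $t\le t_i$,
$$B_t/t=B_{t_i}/t_i+\tilde B_{1/t-1/t_i},\tag{15}$$
where $\tilde B$ is a Brownian motion independent of $B_{t_i}$. With $\sigma_j=1/t_j-1/t_i$, this gives
$$f_i(x)=p_{t_i}(b+x)\,P\Big(\max_{1\le j<i}(\tilde B_{\sigma_j}-b\sigma_j)\le-x/t_i\Big).$$
Apply (14) with $\gamma=b$ and $\sigma=\sigma_{i-1}$, treating $\sigma\le1$ and $\sigma>1$ separately. We obtain
$$A_i^-=\frac{b+r}{t_i}\asymp\frac{1+\sigma_{i-1}^{-1/2}}{t_i}=\frac1{t_i}+\sqrt{\frac1{h_i}-\frac1{t_i}}.$$
The last expression lies between $h_i^{-1/2}$ and $h_i^{-1/2}+h_1^{-1}$, as required.

*Step 2: the Hessian $H$ at a critical point, for $\alpha=0$.* For $i<j<n$, (11) and Lemma 8 give $H_{ij}=\mathcal H(f_i,K_{ij},u_j)<0$.

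The function $A_i^+$ does not depend on $b$, and $A_i^-$ does not depend on $\alpha$. Let $Y$ have density proportional to $K_{in}(0,\cdot)$ on $(-\infty,0]$. By Lemma 7,
$$\partial_bA_i^-=(\log K_{0i})_{xy}(-b,0)>0,\qquad \partial_\alpha A_i^+=-\operatorname{Cov}\big((\log K_{in})_x(0,Y),\,Y^2/2\big)>0.$$
So $\partial_b\partial_iF<0<\partial_\alpha\partial_iF$ at the critical point.

Put $s_i=1/t_i-1$. By (15) with $i=n$,
$$F(t;b,\alpha)=\phi(b)\int_{-\infty}^0e^{-by-(1-\alpha)y^2/2}\,P\big(y+\tilde B_{s_i}-bs_i\le0\text{ for all }i<n\big)\,dy.$$
Let $t_i^{(c)}=(1+c^2s_i)^{-1}$ for $c$ near 1. Brownian scaling gives
$$F(t^{(c)};b,0)=\frac{c\,\phi(b)}{\phi(cb)}\,F(t;cb,1-c^2).$$
Differentiate in $t_i$, then in $c$ at $c=1$, and evaluate at the critical point. With $\xi_j=t_j(1-t_j)>0$, the result is
$$(H\xi)_i=-\tfrac b2\,\partial_b\partial_iF+\partial_\alpha\partial_iF>0.$$
It follows that $H$ is positive definite, because
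$$z^{\mathsf T}Hz=\sum_i\frac{(H\xi)_i}{\xi_i}z_i^2+\sum_{i<j}|H_{ij}|\,\xi_i\xi_j\Big(\frac{z_i}{\xi_i}-\frac{z_j}{\xi_j}\Big)^2.$$

*Step 3: conclusion.* By Lemma 9 there is exactly one critical point, and it must be the minimizer. By the implicit function theorem it is smooth in $b$, and $z=dt/db$ satisfies $(Hz)_i=-\partial_b\partial_iF>0$. Choose $i$ minimizing $z_i/\xi_i$. Then $0<(Hz)_i\le(z_i/\xi_i)(H\xi)_i$. Hence all coordinates of $z$ are positive. ∎

## 5. Lower bounds for arbitrary grids

For a partition $S$ and $\Psi\ge0$, define
$$N_S(\Psi)=\int_0^\infty E_x\Big[X_0X_1\Psi(X);\ \min_{[0,1]}X<0\le\min_SX\Big]dx.$$
Adding points to $S$ can only decrease $N_S(\Psi)$.

**Lemma 10.** There is an absolute constant $C_0\ge1$ such that, for $0<\varepsilon\le1$,
$$\liminf_{m\to\infty}\ \sqrt m\,\inf_SN_S\big(e^{-\varepsilon(X_0^2+X_1^2)}\big)\ge\frac\kappa2\,(1-C_0\sqrt\varepsilon).$$
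The infimum is over all partitions with at most $m$ intervals.

*Proof.* Add the points of $U_{\lceil\varepsilon m\rceil}$ to $S$. Then $S$ has $m'\le(1+\varepsilon)m$ intervals and mesh at most $\delta=1/(\varepsilon m)$. Let $U=U_{m'}$, whose mesh is also at most $\delta$.

*Step 1: estimates from the path decomposition.* Write $X=x-B=(M-B)-z$, where $z=M-x$. By (3), with $Z_s=\min_{t\in S}R_{t-s}$,
$$N_S(\Psi)=\frac12\int_0^1E\int_0^{Z_s}\Big(1-\frac z{R_{-s}}\Big)\Big(1-\frac z{R_{1-s}}\Big)\Psi(R_{\cdot-s}-z)\,dz\,ds.$$
Both brackets lie in $[0,1]$, and $EZ_s^4\le C\delta^2$. With $X^*=\max_{[0,1]}X$, Cauchy–Schwarz gives
$$N_S\big((X^*)^2\big)\le C\sqrt\delta,\qquad\text{and likewise}\qquad N_U\big((X^*)^2\big)\le C\sqrt\delta.\tag{16}$$

Now take the partition $U$ and $\Psi=1$. The inner integral is at least $Z_s-\frac12Z_s^2(R_{-s}^{-1}+R_{1-s}^{-1})$. Since $Z_s\ge\min_{j\in\mathbb Z}R_{j/m'-s}$, scaling gives $\int_0^1EZ_s\,ds\ge\kappa/\sqrt{m'}$. Since $ER_t^{-2}=1/|t|$, we have $E[Z_s^2/R_t]\le C\delta|t|^{-1/2}$. Therefore
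$$N_U(1)\ge\frac\kappa{2\sqrt{m'}}-C\delta.\tag{17}$$

*Step 2: comparison of $S$ with $U$.* Fix $L>0$ and take the interval in Theorem 4 to be $[0,L]$. Let $\mathcal Q$ be the time-one operator of Brownian motion killed on leaving $[0,L]$. It is compact, self-adjoint and positive. Its top eigenvalue $\mu_0$ is simple, with eigenfunction $\psi(x)=(L/\pi)\sin(\pi x/L)$.

The operator $\mathcal R_S=\mathcal Q_S-\mathcal Q$ has a nonnegative kernel. It accounts for the paths that leave $[0,L]$ but are inside at all times of $S$. By (8), the row integrals of this kernel are at most $C\sqrt\delta$. By time reversal, so are its column integrals. Schur's test gives $\|\mathcal R_S\|\le C\sqrt\delta$.

Perturbation of a simple isolated eigenvalue [11] now gives, as $\delta\to0$ and uniformly in $S$,
$$\mu(S)=\mu_0+\frac{\langle\psi,\mathcal R_S\psi\rangle}{\|\psi\|^2}+O_L(\delta).$$
The same holds for $U$. By Theorem 4,
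$$\langle\psi,\mathcal R_S\psi\rangle\ge\langle\psi,\mathcal R_U\psi\rangle-C_L\delta.\tag{18}$$

A union bound over the two ends of $[0,L]$, symmetry and $\psi(x)\le x$ give $\langle\psi,\mathcal R_S\psi\rangle\le2N_S(1)$. For $U$, keep only the paths that cross exactly one end. Since $\psi(x)/x\ge1-\pi^2x^2/(6L^2)$,
$$\langle\psi,\mathcal R_U\psi\rangle\ge2N_U\Big(\frac{\psi(X_0)\psi(X_1)}{X_0X_1}\mathbf 1_{X^*<L}\Big)\ge2N_U(1)-\frac{2\pi^2}{3L^2}N_U\big((X^*)^2\big).$$

*Step 3: conclusion.* Combine these two bounds with (16)–(18) and $e^{-\varepsilon(X_0^2+X_1^2)}\ge1-2\varepsilon(X^*)^2$. We get
$$\sqrt m\,N_S\big(e^{-\varepsilon(X_0^2+X_1^2)}\big)\ge\frac\kappa{2\sqrt{1+\varepsilon}}-C\sqrt\varepsilon-\frac C{L^2\sqrt\varepsilon}-\frac{C_L}{\varepsilon\sqrt m},$$
where $C$ is absolute. Let $m\to\infty$ and then $L\to\infty$. ∎

**Proposition 11.** Let $b_n\to b_*\in(0,\infty]$, and let $T_n$ be arbitrary grids with $|T_n|\le n$. Fix $\eta\in(0,1)$. Divide $[\eta,1/\eta]$ into intervals $(y_{j-1},y_j)$ of a common length $\ell_0$, so small that $\varepsilon=\ell_0/(2\eta)$ satisfies $C_0\sqrt\varepsilon<1$.

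Suppose that, along a subsequence, $n^{-1}|T_n\cap\theta_{b_n}((y_{j-1},y_j))|\to\nu_j$ for each $j$. Then along that subsequence
$$\liminf\sqrt n\,\beta_{T_n}(b_n)\ge\kappa(1-C_0\sqrt\varepsilon)\sum_jG_{b_*}(y_j)\,\ell_0^{3/2}\,\nu_j^{-1/2},\tag{19}$$
where $0^{-1/2}=\infty$.

*Proof.* Write $b=b_n$. For a given $j$, let $s=\theta_b(y_j)$, $s'=\theta_b(y_{j-1})$ and $\ell=s'-s=2ss'\ell_0/b^2$. Then
$$\ell\ge|\theta_b'(y_j)|\ell_0,\qquad\frac\ell{2s}=\frac{\ell_0}{b^2+2y_{j-1}}\le\varepsilon,\qquad\frac\ell{2(1-s')}=\frac{s\,\ell_0}{2y_{j-1}}\le\varepsilon.$$

Let $\mathcal A_j$ be the event that $B\le b$ on $[0,s]\cup[s',1]\cup T_n$, while $B>b$ somewhere in $(s,s')$. These events are disjoint and contained in $\{M_{T_n}\le b<M\}$.

Let $S_j$ be the set $\{s,s'\}\cup(T_n\cap(s,s'))$, rescaled to a partition of $[0,1]$. Apply the Markov property to $b-B$ at times $s$ and $s'$, where it takes values $x$ and $x'$, say. The piece before $s$ contributes $p_s^0(x,b)$, and the piece after $s'$ contributes $\chi_{1-s'}(x')$. The lower bounds in (4), scaling and (5) give
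$$P(\mathcal A_j)\ge2\,d(s,b)\,\ell^{3/2}N_{S_j}\big(e^{-\varepsilon(X_0^2+X_1^2)}\big)\ge2\,w(b)\,G_b(y_j)\,\ell_0^{3/2}N_{S_j}\big(e^{-\varepsilon(X_0^2+X_1^2)}\big).$$
For any $\nu>\nu_j$, the partition $S_j$ eventually has at most $\nu n$ intervals. Apply Lemma 10, let $\nu\downarrow\nu_j$, and sum over $j$. ∎

## 6. Proofs of Theorems 1(b) and 2

The claimed limits are continuous in $b$ on the compact interval $[b_0,\infty]$, by dominated convergence. To prove uniform convergence, it therefore suffices to prove convergence along every sequence $b_n\to b_*\in[b_0,\infty]$.

**Proof of Theorem 1(b).** Proposition 6 gives the upper bound. For the lower bound, apply (19) with $\nu_j=\int_{y_{j-1}}^{y_j}\rho_{b_*}$, and let $\ell_0\to0$ and then $\eta\to0$. For the grid (1) at $b=\infty$, the constant is $\kappa\sqrt{2/\pi}\int_0^\infty v^{-1/2}e^{-v/2}dv=2\kappa$. ∎

**Proof of Theorem 2(a).** The family $\rho_b^*\propto\theta_b(v)^{2/3}v^{-1/3}e^{-2v/3}$ is admissible, and its constant in Theorem 1(b) is $C^*(b)$. This gives the upper bound.

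Conversely, let $T_n$ be any grids with $|T_n|\le n$. Pass to a subsequence that realizes $\liminf\sqrt n\,\beta_{T_n}(b_n)$ and along which the limits $\nu_j$ exist. Since $\sum_j\nu_j\le1$, Hölder's inequality gives
$$\sum_jG_{b_*}(y_j)\,\ell_0^{3/2}\,\nu_j^{-1/2}\ge\Big(\sum_jG_{b_*}(y_j)^{2/3}\ell_0\Big)^{3/2}.$$
Insert this in (19), and let $\ell_0\to0$ and then $\eta\to0$. We obtain $\liminf\sqrt n\,\beta_{T_n}(b_n)\ge C^*(b_*)$. ∎

**Proof of Theorem 2(b).** The value of $C^*(\infty)$ follows from
$$\int_0^\infty v^{-1/3}e^{-2v/3}\,dv=(3/2)^{2/3}\,\Gamma(2/3).$$
The lower bound is part (a) with $b_n\to\infty$.

For the upper bound, note that (2) is the quantile grid of the density $\rho_\infty^*\propto v^{-1/3}e^{-2v/3}$, used for every $b$. By Theorem 1(b), $\sqrt n$ times its bias converges, uniformly in $b\ge1$, to
$$C^*(\infty)\,\lambda_b\int_0^\infty\theta_b(v)\,\rho^*_\infty(v)\,dv.$$
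The ratio of $\rho_\infty^*$ to the probability density $\pi^{-1/2}v^{-1/2}e^{-v}$ is proportional to $v^{1/6}e^{v/3}$, which is increasing. Since $\theta_b$ is decreasing, (6) shows that the integral is at most $1/\lambda_b$. So the limit is at most $C^*(\infty)$ for every $b\ge1$.

For $b\le1$, (10) shows that the equidistant grid has $\sqrt n\,\beta_T(b)<1.08<C^*(\infty)$. ∎
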